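\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Semigroups with polynomial generators]{A short elementary proof of quasi-polynomiality for semigroups with polynomial generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogart, Goodrick and Woods proved that if the generators of a numerical or affine semigroup are polynomials in $n$, then its Betti numbers are eventually quasi-polynomial in $n$. In the numerical case the same holds for the Frobenius number, the genus, the type, the size of the delta set and other invariants. Their proof rests on the general theory of parametric Presburger arithmetic. We give a short self-contained proof of all these statements, using the pigeonhole principle, a telescoping sum, and carrying in base $n$.
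\end{abstract}

\maketitle

\section{Introduction}

Let $\N=\{0,1,2,\dots\}$. A function on $\N$ is \emph{eventually quasi-polynomial} (EQP) if, for some $q\ge1$ and all large $n$, it agrees with a polynomial on each residue class modulo $q$. Linear combinations of EQP functions are EQP. If $g$ is EQP, then $\{n:g(n)\ge0\}$ and $\{n:g(n)=0\}$ are eventually periodic.

Let $a_1,\dots,a_k\in\N^m$ be nonzero, let $A$ be the matrix with these columns, and let $S=\langle a_1,\dots,a_k\rangle=A\N^k$. Write $\sigma(v)$ for the sum of the coordinates of a vector $v$. A \emph{factorization} of $x$ is a vector $z\in\N^k$ with $Az=x$, and its \emph{length} is $\sigma(z)$. Let $L(x)$ be the set of lengths of factorizations of $x$, let $\Delta(x)$ be the set of differences of consecutive elements of $L(x)$, and let $\Delta(S)=\bigcup_{x\in S}\Delta(x)$. For a field $K$, the \emph{Betti number} $\beta_i(K[S])$ is the rank of the $i$th module in the minimal graded free resolution of $K[S]$ over $K[t_1,\dots,t_k]$, where $\deg t_j=a_j$.

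When $m=1$ we use the following terms.
\begin{itemize}
\item The \emph{gaps} are the elements of $\N\setminus S$. A gap $x$ is \emph{fundamental} if $2x,3x\in S$.
\item An integer $p\notin S$ is \emph{pseudo-Frobenius} if $p+a_j\in S$ for all $j$. The \emph{type} is the number of such $p$.
\item The \emph{Ap\'ery set} is $\{x\in S: x-\min_j a_j\notin S\}$.
\item $S$ is \emph{numerical} if it has finitely many gaps. Their number is then the \emph{genus} $g$, and the \emph{Frobenius number} is $F=\max(\Z\setminus S)$.
\item A numerical semigroup is \emph{symmetric} if $F-x\in S$ for all $x\in\Z\setminus S$. It is \emph{irreducible} if it is not the intersection of two strictly larger numerical semigroups.
\end{itemize}

\begin{thm}[Bogart--Goodrick--Woods]\label{main}
Let $f_1,\dots,f_k\colon\N\to\N^m$ be nonzero polynomial maps, and let $S_n=\langle f_1(n),\dots,f_k(n)\rangle$.
\begin{enumerate}
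\item For every $i$ and every field $K$, the Betti number $\beta_i(K[S_n])$ is EQP.
\item $\#\Delta(S_n)$ is EQP. For every polynomial map $a\colon\N\to\N^m$, so are $\#L(a(n))$ and $\#\Delta(a(n))$, computed in $S_n$.
\item Let $m=1$. The sets of $n$ for which $S_n$ is numerical, symmetric, or irreducible are each eventually periodic. The genus, the Frobenius number, the type, the number of fundamental gaps, and (for fixed $i$) the $i$th smallest element of the Ap\'ery set are each defined for an eventually periodic set of $n$, and agree there with an EQP function.
\end{enumerate}
\end{thm}

This contains both main theorems of \cite{BGW21}, numbered 1.2 and 1.5 in the arXiv version. Part (2) is stated there for $m=1$. The size of a minimal presentation is $\beta_1$, so it is covered by (1). As usual, a generator that is identically zero is to be deleted.

\subsection*{Previous work}
Vu \cite{Vu} proved that the Betti numbers of shifted families $\langle n+r_1,\dots,n+r_k\rangle$ are eventually periodic. Roune and Woods \cite{RW} treated the Frobenius number for linear generators and for $k\le3$. Shen \cite{ShenF} treated the Frobenius number and the genus in general. Kerstetter and O'Neill \cite{KO} studied linear families and conjectured quasi-polynomial behavior for arbitrary polynomial families.

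The only proof of the full theorem that we know is the one in \cite{BGW21}. It expresses each invariant by logical formulas and applies the main theorem of the 34-page paper \cite{BGW17} on parametric Presburger arithmetic. That theorem is proved in six steps \cite[\S2]{BGW17}:
\begin{enumerate}
\item[(i)] bound the quantifiers by Goodrick's theorem \cite{Goodrick}, which introduces divisibility by polynomials;
\item[(ii)] remove those divisibility conditions;
\item[(iii)] expand in base $n$, leaving unbounded leading digits;
\item[(iv)] apply classical quantifier elimination;
\item[(v)] reduce to polyhedra whose facet normals vary with $n$, using parametric Hermite normal forms;
\item[(vi)] analyze the unbounded polyhedra, and apply the counting theorem of Chen, Li and Sam \cite{CLS} and the optimization theorem of Shen \cite{ShenP}.
\end{enumerate}
Mansutti and Starchak \cite{MS} have since obtained full quantifier elimination for this logic, extended by integer division. Their procedure also passes through bounded quantifiers and polynomial divisibility.

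\subsection*{What is new}
Our contribution is the proof, which uses none of these theorems. It starts from a fact about semigroups. One pigeonhole argument (Lemma~\ref{round}) shows that the Betti numbers and the whole delta set are determined by elements of polynomial size. Unbounded variables therefore never occur, so steps (i) and (ii) disappear. For the same reason, writing the variables in base $n$ leaves only constant coefficients, so step (v) disappears. A single lemma about the jumps of an indicator function (Lemma~\ref{jump}) then does the work of both (iv) and (vi). No optimization theorem is needed, because we express the Frobenius number and the Ap\'ery elements as cardinalities.

Several ideas are borrowed, and we prove what we use of each. The base-$n$ method of Lemma~\ref{carry} is due to Chen, Li and Sam \cite{CLS}, and is also used in \cite{ShenF,BGW17,MS}. Lemma~\ref{jump}(a) is a case of Presburger's classical theorem, proved with test points as in Cooper \cite{Cooper}. The conclusion of Lemma~\ref{jump}(b) is known \cite{Woods}, as is summing one variable at a time \cite{Pugh}. We take the formula for Betti numbers from Bruns and Herzog \cite{BH} and group its terms as in \cite{BGW21}, whose descriptions of the other invariants we also adapt. Polynomial bounds related to Proposition~\ref{small} are known by other methods for toric ideals \cite[Chapter 4]{Sturmfels} and for delta sets of numerical semigroups \cite{CHK}. We have not seen Lemma~\ref{round} elsewhere. We do not reprove the general theorem of \cite{BGW17}.

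\section{Only small elements matter}

Fix $S=\langle a_1,\dots,a_k\rangle\subseteq\N^m$ and put
\[
M=\sigma(a_1)+\dots+\sigma(a_k),\qquad B=(2M)^k,\qquad W=MB.
\]
Note that $M\ge k\ge1$ and $W\ge M^2+M$. Call $x\in\N^m$ \emph{small} if $\sigma(x)<W$. If $x$ is not small, then every factorization $z$ of $x$ has an entry at least $B$, because $\sigma(x)\le M\max_j z_j$.

The next lemma rounds a well-chosen point on the segment between two factorizations to a third factorization.

\begin{lem}\label{round}
Let $z,z'$ be factorizations of $x$ with $z'_j\ge B$. Then $x$ has a factorization $w$ such that
\begin{enumerate}
\item[(a)] $w_j>0$, and $w_i>0$ whenever $z_i>0$;
\item[(b)] $\sigma(w)$ either equals $\sigma(z)$ or lies strictly between $\sigma(z)$ and $\sigma(z')$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Dirichlet's box argument. Let $u=(z'-z)/(2B)$, and cut $[0,1)^k$ into $B$ half-open cubes of side $1/(2M)$. Two of the $B+1$ points $0,u,\dots,Bu$, reduced modulo $\Z^k$, lie in the same cube. So there are an integer $1\le h\le B$ and a vector $\varepsilon$, with all $|\varepsilon_i|<1/(2M)$, such that $hu+\varepsilon\in\Z^k$. Put $\theta=h/(2B)\in[\frac1{2B},\frac12]$ and
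\[
w=z+hu+\varepsilon=(1-\theta)z+\theta z'+\varepsilon\in\Z^k.
\]
Each $\varepsilon_i$, each entry of $A\varepsilon$, and $\sigma(\varepsilon)$ have absolute value less than $\frac12$.

The vector $Aw-x=A\varepsilon$ is integral, so it is zero. The number $(1-\theta)z_i+\theta z_i'$ is nonnegative, and it is at least $\frac12$ if $z_i>0$ or $i=j$. Hence $w$ is a factorization of $x$ satisfying (a).

Let $\delta=\sigma(z')-\sigma(z)$. The integer $\sigma(w)-\sigma(z)$ differs from $\theta\delta$ by less than $\frac12$. If $\delta=0$, it is $0$. If $\delta\ge1$, it lies in $(-\frac12,\frac{\delta+1}2)$, hence in $[0,\delta)$. The case $\delta\le-1$ is symmetric. This proves (b).
\end{proof}

The \emph{squarefree divisor complex} of $x\in S$ is the simplicial complex
\[
\Gamma_x=\Big\{I\subseteq\{1,\dots,k\}: x-\sum_{i\in I}a_i\in S\Big\}.
\]
Its faces are the subsets of the supports of the factorizations of $x$.

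\begin{prop}\label{small}\leavevmode
\begin{enumerate}
\item[(a)] If $x\in S$ is not small, then $\Gamma_x$ is a cone, so its reduced homology vanishes.
\item[(b)] Every $d\in\Delta(S)$ lies in $\Delta(x)$ for some small $x$.
\item[(c)] If $m=1$, then every $x\ge M^2$ in the group $G=\Z a_1+\dots+\Z a_k$ lies in $S$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Fix a factorization $z'$ of $x$ and an index $j$ with $z_j'\ge B$. Any face $I$ lies in the support of some factorization $z$, so $I\cup\{j\}$ is a face by Lemma~\ref{round}(a).

(b) Choose $x$ with $d\in\Delta(x)$ and $\sigma(x)$ minimal. Let $z,z'$ be factorizations whose lengths are consecutive in $L(x)$ and differ by $d$. If $x$ is not small, then some $z'_j\ge B$, and Lemma~\ref{round} gives a factorization $w$ with $w_j>0$ and $\sigma(w)=\sigma(z)$. Removing one copy of $a_j$ from each of $w$ and $z'$ gives factorizations of $x-a_j$ whose lengths differ by $d$. These lengths are consecutive in $L(x-a_j)$, since $1+L(x-a_j)\subseteq L(x)$. This contradicts minimality.

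(c) Write $x=\sum c_ia_i$ with $c_i\in\Z$. Adjusting $c_1$, we may assume $0\le c_i<a_1$ for $i\ge2$. Then $c_1a_1\ge x-M^2\ge0$.
\end{proof}

\section{Counting in a box of polynomial size}

Call a subset of $\Z^d$ \emph{tame} if it is a finite Boolean combination of sets
\[
\{u\in\Z^d:\ell(u)\in\N\},
\]
where each $\ell$ is an affine function with rational coefficients. The condition $\ell(u)\ge0$ defines a tame set (clear denominators). So do $\ell(u)=0$ and $\ell(u)\in\Z$ (use $\ell$ and $-\ell$). Call a function on $\Z^d$ \emph{tame} if it is a finite sum of terms $P\cdot\one_X$, where $P$ is a rational polynomial and $\one_X$ is the indicator function of a tame set.

\begin{lem}\label{jump}
Let $X\subseteq\Z^d\times\Z$ be tame, and suppose every fiber $X_u=\{y:(u,y)\in X\}$ is finite.
\begin{enumerate}
\item[(a)] The projection $\{u:X_u\neq\emptyset\}$ is tame.
\item[(b)] For every rational polynomial $P$, the function $u\mapsto\sum_{y\in X_u}P(u,y)$ is tame.
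\end{enumerate}
\end{lem}

\begin{proof}
Let $q\ge1$ be a common denominator of the coefficients of the functions $\ell$ that define $X$. Set $\one_X(u,y)=0$ for $y\notin\Z$, and consider the jump
\[
J(u,y)=\one_X(u,y)-\one_X(u,y-q).
\]
For each $\ell$, the difference $c=\ell(u,y)-\ell(u,y-q)$ is a constant integer. If exactly one of $\ell(u,y)$ and $\ell(u,y-q)$ lies in $\N$, then $c\ne0$ and $\ell(u,y)$ is one of the integers $-|c|,\dots,|c|$. Solving these finitely many equations for $y$ gives rational affine functions $\alpha_1,\dots,\alpha_s$ such that
\[
J(u,y)=0\quad\text{unless}\quad y\in\{\alpha_1(u),\dots,\alpha_s(u)\}.
\]
For any rational affine $\alpha$, the set $\{u:(u,\alpha(u))\in X\}$ is tame: require $\alpha(u)\in\Z$ and substitute $y=\alpha(u)$ in each $\ell$.

(a) If $X_u\ne\emptyset$, then $J(u,\min X_u)=1$. So the projection equals $\bigcup_j\{u:(u,\alpha_j(u))\in X\}$.

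(b) Choose a polynomial $R$ with $R(u,y)-R(u,y+q)=P(u,y)$. This is possible because $y^{e+1}-(y+q)^{e+1}$ has degree exactly $e$ for each $e\ge0$. Let $E_j$ be the tame set of $u$ with $\alpha_j(u)\ne\alpha_i(u)$ for all $i<j$. Telescoping gives
\[
\sum_{y\in X_u}P(u,y)=\sum_{y\in\Z}J(u,y)R(u,y)=\sum_{j=1}^s\one_{E_j}(u)\,J(u,\alpha_j(u))\,R(u,\alpha_j(u)),
\]
and the right side is a tame function.
\end{proof}

We now treat the base $n$ as one more coordinate. The set of $r$-tuples of digits,
\[
C_r=\{(n,y_1,\dots,y_r)\in\Z^{1+r}: n\ge2,\ 0\le y_i<n\text{ for all }i\},
\]
is tame.

\begin{lem}\label{carry}
Let $\ell_0,\dots,\ell_e$ be affine functions of $y\in\Z^r$ with integer coefficients. Then
\[
\{(n,y)\in C_r:\ \ell_0(y)+\ell_1(y)n+\dots+\ell_e(y)n^e\ge0\}
\]
is tame.
\end{lem}

\begin{proof}
Induct on $e$, the case $e=0$ being clear. The carry $\lfloor\ell_0(y)/n\rfloor$ is bounded on $C_r$, so it takes finitely many values $c$. It equals $c$ on the tame subset where $cn\le\ell_0(y)<(c+1)n$. On that subset, dividing by $n$ and rounding down turns the inequality into the equivalent inequality
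\[
(c+\ell_1(y))+\ell_2(y)n+\dots+\ell_e(y)n^{e-1}\ge0,
\]
to which the induction hypothesis applies.
\end{proof}

Fix $D\ge1$, and let variables $x_1,x_2,\dots$ range over $\{0,1,\dots,n^D-1\}$. A \emph{bounded condition} is one built from inequalities
\[
p_0(n)+p_1(n)x_1+\dots+p_s(n)x_s\ge0,\qquad p_i\in\Q[n],
\]
by finitely many uses of ``and'', ``or'', ``not'' and ``there exists $x_i$''. Equations and strict inequalities are examples.

\begin{prop}\label{count}
The number of solutions of a bounded condition is an EQP function of $n$.
\end{prop}

\begin{proof}
Replace each variable by its $D$ digits in base $n$. A condition whose free variables have $r$ digits in all becomes a subset $X\subseteq C_r$. This set is tame, by induction on the construction of the condition. For an inequality, clear denominators and use Lemma~\ref{carry}. The words ``and'', ``or'' and ``not'' are intersection, union and complement in $C_r$. Finally, ``there exists'' is $D$ applications of Lemma~\ref{jump}(a).

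Now sum $\one_X$ over $y_r,y_{r-1},\dots,y_1$ in turn. A tame function supported on $C_j$ can be written with tame subsets of $C_j$, by intersecting, and these have finite fibers. By Lemma~\ref{jump}(b), its sum over $y_j$ is a tame function supported on $C_{j-1}$. So for $n\ge2$ the number of solutions is a tame function of $n$ alone. Such a function is EQP, since each set $\{n\in\N:\ell(n)\in\N\}$ is eventually periodic.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We may assume that $n$ is large, so that every $a_j=f_j(n)$ is nonzero. Write $S=S_n$. Now $M$ and $W$ are polynomials in $n$. Fix $D$ with $n^D>3W+\sigma(a(n))$ for large $n$, taking $a=0$ in parts (1) and (3). Then ``$x$ is small'' is a bounded condition.

Every factorization $z$ of a vector $\xi$ satisfies $\sigma(z)\le\sigma(\xi)$. So if $\sigma(\xi)<n^D$, nothing is lost by restricting the variables on the right below to $\{0,\dots,n^D-1\}$:
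\begin{align*}
\xi\in S&\iff\text{there exists $z$ with }Az=\xi;\\
s\in L(\xi)&\iff\text{there exists $z$ with }Az=\xi\text{ and }\sigma(z)=s;\\
d\in\Delta(\xi)&\iff d\ge1,\text{ and there exists $s$ such that }s,\,s+d\in L(\xi)\\
&\hspace{3.5em}\text{and no }s'\in L(\xi)\text{ satisfies }s<s'<s+d.
\end{align*}
Every $\xi$ used below is affine in the variables, with coefficients in $\Q[n]$, and satisfies $\sigma(\xi)<n^D$. These three statements are therefore bounded conditions.

\subsection*{Part (1)}
The Betti numbers are the dimensions of the homology groups of the Koszul complex of $t_1,\dots,t_k$ on $K[S]$. In degree $x$ this complex has one basis vector for each $I\in\Gamma_x$, and it is the augmented chain complex of $\Gamma_x$ shifted by one. This gives the formula of Bruns and Herzog \cite{BH}:
\[
\beta_i(K[S])=\sum_{x\in S}\dim_K\widetilde H_{i-1}(\Gamma_x;K).
\]
By Proposition~\ref{small}(a), only small $x$ contribute. Hence
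\[
\beta_i(K[S])=\sum_\Gamma\dim_K\widetilde H_{i-1}(\Gamma;K)\cdot\#\{x\in S: x\text{ is small and }\Gamma_x=\Gamma\},
\]
where $\Gamma$ runs over the finitely many simplicial complexes with vertices in $\{1,\dots,k\}$. The condition $\Gamma_x=\Gamma$ specifies which of the $2^k$ vectors $x-\sum_{j\in I}a_j$ lie in $S$. So each cardinality is EQP by Proposition~\ref{count}.

\subsection*{Part (2)}
Apply Proposition~\ref{count} to the conditions $s\in L(a(n))$, $d\in\Delta(a(n))$, and ``there exists a small $x$ with $d\in\Delta(x)$''. The last one describes $\Delta(S)$ by Proposition~\ref{small}(b).

\subsection*{Part (3)}
Number the generators so that $a_1$ is the least for all large $n$. By Proposition~\ref{small}(c), $S$ is numerical if and only if $G=\Z$, and this holds if and only if $M^2$ and $M^2+1$ both lie in $S$. This is a bounded condition with no free variables, so it holds for an eventually periodic set of $n$.

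By the same proposition, every element of $G\setminus S$ is less than $M^2$. The set $G\setminus S$ contains:
\begin{itemize}
\item every gap, if $S$ is numerical;
\item every fundamental gap $x$, since $x=3x-2x$;
\item $x-a_1$ for every $x$ in the Ap\'ery set.
\end{itemize}
As $M^2+a_1\le W$, all these gaps and Ap\'ery elements are small. If $p$ is pseudo-Frobenius, then $p+a_1$ is in the Ap\'ery set, so it too is small. Therefore each quantity on the left below, whenever it is defined, equals the number of small $x$ satisfying the bounded condition on the right.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
quantity & condition on $x$\\ \hline
genus $g$ & $x\notin S$\\
$F+1$ & there exists a small $y\ge x$ with $y\notin S$\\
type & $x-a_1\notin S$, and $x-a_1+a_j\in S$ for $j=1,\dots,k$\\
number of fundamental gaps & $x\notin S$ and $2x,3x\in S$\\
size of the Ap\'ery set & $x\in S$ and $x-a_1\notin S$\\
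$i$th Ap\'ery element & there are no Ap\'ery elements $y_1<\dots<y_i\le x$
\end{tabular}
\end{center}

All these counts are EQP by Proposition~\ref{count}. The first two quantities are defined when $S$ is numerical, the last when the Ap\'ery set has at least $i$ elements, and the others always. These sets of $n$ are eventually periodic.

For symmetry and irreducibility we recall two standard criteria \cite{RG}, with their proofs. Let $S$ be numerical. The map $s\mapsto F-s$ injects the $F+1-g$ elements of $S\cap[0,F]$ into the $g$ gaps, and $S$ is symmetric exactly when this map is onto. So $S$ is symmetric if and only if $2g=F+1$, which holds for an eventually periodic set of $n$.

Call a gap $x$ \emph{special} if $2x\in S$ and $x+a_j\in S$ for all $j$. Then $S\cup\{x\}$ is a semigroup, so two distinct special gaps show that $S$ is not irreducible. Conversely, if $S=T\cap T'$ for strictly larger numerical semigroups $T$ and $T'$, then $\max(T\setminus S)$ and $\max(T'\setminus S)$ are distinct special gaps. So $S$ is irreducible if and only if it has at most one special gap. Special gaps are small, and Proposition~\ref{count} counts them by an EQP function. Hence irreducibility also holds for an eventually periodic set of $n$. \qed

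\end{document}
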